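\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\Lambda_\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}

\title[Closed ideals on Jordan domains]{Closed ideals in analytic weighted Lipschitz algebras on Jordan domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL(\Omega)$ be the algebra of analytic functions on $\Omega$ such that $|f(z)-f(w)|=o(\omega(|z-w|))$. We prove that its closed ideals are standard and principal for every modulus of continuity $\omega$ and every linearly connected Jordan domain $\Omega$, in particular for every quasidisk. We also describe the closed submodules of $\cL(\Omega)^n$. The result becomes false if the constant of linear connectivity is allowed to grow at small scales, however slowly.
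\end{abstract}
\maketitle

\section{\bf Introduction and statement of the main results.}

Let $\Omega\subset\C$ be a bounded Jordan domain with closure $K$ and boundary $\Gamma$, and let $\cA(\Omega)$ be the algebra of functions continuous on $K$ and analytic in $\Omega$. A \emph{modulus of continuity} is a continuous nondecreasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$, $\omega(t)/t$ is nonincreasing, and $\omega(t)/t\to\infty$ as $t\to0$. We study the Banach algebra
$$\cL=\cL(\Omega):=\big\{f\in\cA(\Omega):\ |f(z)-f(w)|=o(\omega(|z-w|))\text{ as }|z-w|\to0\big\}$$
with the norm
$$\|f\|_\omega:=\|f\|_\infty+[f]_\omega,\qquad [f]_\omega:=\sup_{z\ne w}\frac{|f(z)-f(w)|}{\omega(|z-w|)}.$$

Hardy spaces, the Smirnov class $N^+$, and inner and outer functions are carried over from the unit disk $\D$ by a Riemann map. We write $U_f$ for the inner factor of $f$, and $\spec U$ for the set of points of $K$ at which $\liminf|U|=0$. Harmonic measure at $z\in\Omega$ is denoted by $\nu_z$, or by $\nu$ when the pole does not matter. For a nonzero closed ideal $\cI$, let $E_\cI$ be its set of common zeros on $\Gamma$, and $U_\cI$ the greatest common divisor of the inner factors of its nonzero elements. The ideal is \emph{standard} if
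\begin{equation}\label{standard}
\cI=\big\{f\in\cL:\ f=0\text{ on }E_\cI\text{ and }f/U_\cI\in H^\infty\big\}.
\end{equation}

This description goes back to Beurling and Rudin \cite{Ru1} for the disk algebra. Korenblum \cite{Kor} obtained it for functions with derivative in $H^2$. For $\cL(\D)$ it is due to Matheson \cite{Mat} and Shamoyan when $\omega(t)=t^\alpha$, and to Shamoyan \cite{Sha} when $\omega(t)=O(t^\alpha)$ for some $\alpha>0$. Answering a question of Shirokov \cite{Shi1}, Bouya \cite{Bou} proved it under the condition
\begin{equation}\label{cond}
\omega(t^\rho)\ge\eta_\rho\,\omega(t)^\rho\qquad(0\le t\le2,\ 1\le\rho\le2),
\end{equation}
with constants $\eta_\rho>0$. Bouya and Zarrabi \cite{BZ1,BZ2} later found the smallest closed ideal with given hull and inner factor in the big Lipschitz algebras on $\D$, for $\omega(t)=t^\alpha$ and for $\omega(t^2)\ge\eta\,\omega(t)$. These results concern the disk, and even there they leave out moduli such as $\inf_n a_n(1+te^{1/a_n})$ with $a_n=2^{-3^n}$.

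We remove all conditions on $\omega$ and all smoothness of the boundary. The domain $\Omega$ is \emph{linearly connected} \cite[Chapter 5]{Pom} if, for some $\kappa\ge1$,
\begin{equation}\label{lc}
\text{any }z,w\in\Omega\text{ are joined in $\Omega$ by a curve of diameter}\le\kappa|z-w|.
\end{equation}
Lipschitz domains and quasidisks, such as the snowflake, have this property. Arbitrarily sharp outward cusps are also allowed.

\begin{thm}\label{main}
Let $\Omega$ be a linearly connected Jordan domain and let $\omega$ be any modulus of continuity. Every nonzero closed ideal of $\cL(\Omega)$ is standard and is generated, as a closed ideal, by one function. A closed set $E\subset\Gamma$ and an inner function $U$ occur as $E_\cI$ and $U_\cI$ if and only if $\Gamma\cap\spec U\subset E$ and
\begin{equation}\label{carleson}
\int_\Gamma\log\omega\big(\min\{1,\dist(\zeta,E\cup\spec U)\}\big)\,d\nu(\zeta)>-\infty.
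\end{equation}
\end{thm}

In the disk, \eqref{carleson} is the zero set condition of Carleson \cite{Car} and Shirokov \cite{Shi2}. We obtain \eqref{standard} as the case $n=1$ of a statement about modules. For a submodule $\cM\subset\cL^n$, put $\cM(\zeta):=\{f(\zeta):f\in\cM\}$ and let $[\cM]$ be the closure of $\cM$ in $(H^2)^n$. Since polynomials are dense in $\cA(\Omega)$, the space $[\cM]$ is an invariant subspace, so it is described by the Beurling--Lax theorem.

\begin{thm}\label{module}
Let $\Omega$ and $\omega$ be as in Theorem \ref{main}. If $\cM$ is a closed submodule of $\cL^n$, then
$$\cM=\big\{g\in\cL^n\cap[\cM]:\ g(\zeta)\in\cM(\zeta)\text{ for all }\zeta\in\Gamma\big\}.$$
\end{thm}

The hypothesis \eqref{lc} cannot be dropped for any $\omega$, and the linear bound in it is optimal.

\begin{thm}\label{sharp}
\begin{itemize}
\item[1.] For every modulus of continuity $\omega$ there is a Jordan domain $\Omega$ such that $\cL(\Omega)$ has a nonstandard closed ideal.
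\item[2.] Let $k(t)\to\infty$ as $t\to0$. There are a Jordan domain $\Omega$ and a modulus of continuity $\omega$ such that any two sufficiently close points $z,w\in\Omega$ are joined in $\Omega$ by a curve of diameter at most $k(|z-w|)|z-w|$, and $\cL(\Omega)$ has a nonstandard closed ideal.
\end{itemize}
\end{thm}

We do not claim that \eqref{lc} is necessary for each individual domain.

The proof in \cite{Bou} relies on two features of the disk. An outer function of modulus one on an arc is analytic across that arc, and division by an inner factor preserves $\cL$ (the F-property). Both already fail for polygons. For instance, at a corner of angle $\pi\beta>\pi$, the outer factor of $z-a$, $a\in\Omega$, is only H\"older of order $1/\beta$. We construct our multipliers on a slightly larger domain instead, so that Cauchy's estimate makes them smooth. The width of the enlargement is governed by a maximal function, whose estimate (Lemma \ref{maximal}) is the main point.

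\section{\bf Other results and proofs of Theorems \ref{main} and \ref{module}.}

In this section and the next, $\Omega$ satisfies \eqref{lc}. A \emph{majorant} is an increasing homeomorphism $\lambda$ of $[0,\infty)$ with $\lambda(t)/t$ nonincreasing. We put $L_\lambda:=\{f\in\cA(\Omega):[f]_\lambda<\infty\}$, with norm $\|f\|_\lambda$. Replacing $\omega(t)$ by $\omega(t)+t$, we may assume that $\omega$ is a majorant. Four simple facts will be used repeatedly.

\smallskip
(F1) If $\epsilon\ge0$ is bounded and nondecreasing, and $\epsilon=o(\omega)$ at $0$, then
$$\lambda(t):=t+\sup_{x>0}\epsilon(x)\min\{1,t/x\}$$
is a majorant with $\epsilon\le\lambda=o(\omega)$. Hence any finite subset of $\cL$ lies in some $L_\lambda$ with $\lambda=o(\omega)$. For such $\lambda$ we have $L_\lambda\subset\cL$. A bounded sequence in $L_\lambda$ that converges pointwise in $\Omega$ converges uniformly, and therefore in $\cL$.

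\smallskip
(F2) Let $F\in N^+$. If $|F(\zeta)-F(\xi)|\le\lambda(|\zeta-\xi|)$ on a subset of $\Gamma$ of full harmonic measure, then $F\in L_\lambda$ and $[F]_\lambda$ is at most an absolute constant. This is Tamrazov's theorem (see Appendix A).

\smallskip
(F3) If $a$ and $f$ are $\lambda$-Lipschitz on a set where $f\ne0$ and $|a|\le C|f|$, then so is $a^2/f$. Indeed, for $|f(x)|\ge|f(y)|$,
$$\Big|\frac{a^2}{f}(x)-\frac{a^2}{f}(y)\Big|\le2C|a(x)-a(y)|+C^2|f(x)-f(y)|.$$

(F4) An ideal of $\cL$ with no common zero in $K$ contains $1$. Indeed, zero-free elements are invertible, so characters are bounded by the uniform norm. By polynomial approximation they are evaluations at points of $K$.

\smallskip
For $f\in L_\lambda$ with $\|f\|_\lambda\le1/2$ and a nonempty closed set $F\subset K$, define
$$r_{f,F}(z):=\inf_{x\in F}\big(|z-x|+\lambda^{-1}(|f(x)|^2)\big)\qquad(z\in\C).$$
This function is $1$-Lipschitz. Since $[\,|f|^2]_\lambda\le1$, we have
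\begin{equation}\label{rf}
\lambda(r_{f,F})\ge|f|^2/2\ \text{ on }K,\qquad\lambda(r_{f,F})\le|f|^2\ \text{ on }F.
\end{equation}

The next two theorems are proved in Sections 3.2 and 3.3.

\begin{thm}\label{exist}
Let $r:\C\to[0,1]$ be $1$-Lipschitz with $\log\omega(r)\in L^1(\nu)$, and let $\theta$ be an inner function with $r=0$ on $\spec\theta$. There is $e\in\cL$ with inner factor $\theta$ such that, on $\Gamma$, we have $|e|\le\omega(r)$ and $e$ vanishes only where $r$ does.
\end{thm}

\begin{thm}\label{unit}
Let $\cJ$ be a nonzero closed ideal of $\cL$ with $U_\cJ\equiv1$, and let $g_1,\dots,g_n\in\cL$ vanish on $E_\cJ$. There are $h_j\in\cJ$ such that $\|h_jg_i-g_i\|_\omega\to0$ as $j\to\infty$, for each $i$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{module}.}
We may assume $\cM\ne\{0\}$. Let $g$ belong to the right-hand side. We must show that the closed ideal
$$\cJ:=\{h\in\cL:\ hg\in\cM\}$$
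contains $1$. Given $f_1,\dots,f_l\in\cM$, let $\Delta$ be an $l\times l$ minor of the matrix with these columns, and let $\Delta_i$ be the same minor with $f_i$ replaced by $g$. For $l=0$ put $\Delta=1$. Each coordinate of
\begin{equation}\label{cramer}
\tilde g:=\Delta g-\sum_{i=1}^l\Delta_if_i
\end{equation}
is zero or, up to sign, a minor of order $l+1$ of $(f_1,\dots,f_l,g)$.

First take the largest $l$ for which some $\Delta$ is not identically zero. Let $V$ be the greatest common divisor of the inner factors of all these nonzero minors, and fix one of them. Since $g\in[\cM]$, we have $\tilde g=0$ and $\Delta_i\in VH^2$. After scaling, $\|\Delta\|_\omega\le1/2$. Apply Theorem \ref{exist} with $\theta=U_\Delta/V$ and $r=\min\{1,r_{\Delta,K}\}$, where $\lambda=\omega$. By \eqref{rf} we obtain $e\in\cL$ with inner factor $U_\Delta/V$ and $|e|\le|\Delta|$ on $\Gamma$. The functions $e^2\Delta_i/\Delta$ belong to $N^+$, hence to $\cL$ by (F1)--(F3). Thus
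$$e^2g=\sum_i(e^2\Delta_i/\Delta)f_i\in\cM.$$
So $\cJ\ne\{0\}$ and $U_\cJ$ divides every $(U_\Delta/V)^2$. It follows that $U_\cJ\equiv1$.

Suppose that $E_\cJ\ne\emptyset$. We use a rank argument, as in Whitney's spectral theorem \cite{Whi}. Let $l$ now be the maximum of $\dim\cM(\zeta)$ on $E_\cJ$, attained at $\zeta_0$. Choose the $f_i$ and $\Delta$ with $\Delta(\zeta_0)\ne0$. Since $g(\zeta)\in\cM(\zeta)$, the vector \eqref{cramer} vanishes on $E_\cJ$. We have $\cJ\tilde g\subset\cM$, so Theorem \ref{unit} gives $\tilde g\in\cM$. Then $\Delta\in\cJ$, which contradicts $\Delta(\zeta_0)\ne0$. Hence $\cJ$ has no common zero in $K$, and $1\in\cJ$ by (F4). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
By Beurling's theorem $[\cI]=U_\cI H^2$, so \eqref{standard} follows from Theorem \ref{module}. Every nonzero $f\in\cI$ vanishes on $E_\cI\cup\spec U_\cI$ and satisfies $\log|f|\in L^1(\nu)$. This shows that the conditions on $(E,U)$ are necessary.

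If they hold, apply Theorem \ref{exist} with $\theta=U$ and $r=\min\{1,\dist(\cdot,E\cup\spec U)\}$. The closed ideal generated by $e$ has boundary zero set $E$ and inner factor $U$. By \eqref{standard} it is the only closed ideal with these data. \qed

\section{\bf Approximation in $\cL$.}

In this section $C$ and $c$ denote positive constants depending only on $\kappa$. We write $Pu(z):=\int u\,d\nu_z$.

\subsection{Two technical lemmas}

For a Jordan domain $D$, let $p_D(z,S)$ be the probability that Brownian motion from $z$ meets $S$ no later than it meets $\partial D$. Beurling's projection theorem \cite[Chapter III]{GM} gives
\begin{align}
p_D\big(z,\{x:|x-z|\ge R\}\big)&\le C\big(\dist(z,\partial D)/R\big)^{1/2},\label{B1}\\
p_D\big(z,\overline B(\zeta,t)\big)&\le C\big(t/|z-\zeta|\big)^{1/2}\qquad(\zeta\in\partial D).\label{B2}
\end{align}
Consequently, for $\zeta\in\Gamma$ and $t\le R\le|z-\zeta|$,
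\begin{equation}\label{B3}
\nu_z(B(\zeta,t))\le C(t/R)^{1/2}\,\nu_z(B(\zeta,R)).
\end{equation}
Indeed, for small $c$ we have $\nu_x(B(\zeta,R))\ge1/2$ when $|x-\zeta|=cR$, by \eqref{B1}. For $t<cR$, apply \eqref{B2} on this circle and the maximum principle outside it. For $t\ge cR$ there is nothing to prove.

For the rest of this subsection we fix \emph{finite data} $(r,\theta,u)$, by which we mean the following.
\begin{itemize}
\item $r:\C\to[0,\infty)$ is $1$-Lipschitz, and its zero set is a finite subset of $\Omega$.
\item $\theta$ is a finite Blaschke product whose zeros are zeros of $r$.
\item $u\ge0$ is continuous on $\C\setminus\Omega$, and $|u(x)-u(y)|\le3$ if $|x-y|\le r(x)/2$.
\end{itemize}
The function $v:=Pu-\log|\theta|$ is continuous from $K$ to $[0,\infty]$. Put
\begin{gather*}
v^*(z):=\max\{v(x):x\in K,\ |x-z|\le r(z)/2\},\\
s(z):=\min\Big\{r(z),\ \inf_{x\in K}\Big(|z-x|+\frac{r(x)}{1+v(x)}\Big)\Big\}.
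\end{gather*}
Then $s$ is $1$-Lipschitz on $\C$ and has the same zeros as $r$. Off these zeros we define the maximal function $W:=r/s\ge1$. The definition gives
\begin{equation}\label{Wv}
1+v\le W\le2(1+v^*)\qquad\text{on }K\cap\{r>0\}.
\end{equation}
The following lemma plays the role that the Coifman--Rochberg theorem \cite{CR} plays for the Hardy--Littlewood maximal function.

\begin{lem}\label{maximal}
For $z\in\Omega$ with $r(z)>0$ and for all $T>0$,
$$\nu_z\{\zeta\in\Gamma:\ W(\zeta)>T\}\le C\big(W(z)/T\big)^{1/2}.$$
In particular $P[\log W]+P[\log^2W]\le CW$ on $\Omega\cap\{r>0\}$.
\end{lem}

\begin{proof}
The second assertion follows by integrating the first. We shall choose a small $\eta<1/6$, then a large $L$, then a large $T_0$, all depending only on $\kappa$. We may assume $T\ge T_0W(z)$.

\emph{Step 1: an exceptional set.} Let $\varphi:\D\to\Omega$ be conformal with $\varphi(0)=z$. On $\T$ consider the measure
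$$\mu:=(u\circ\varphi)\frac{|d\xi|}{2\pi}+\sum_\alpha(1-|\alpha|)\,\delta_{\alpha/|\alpha|},$$
where $\alpha$ runs over the zeros of $\theta\circ\varphi$. Its mass is at most $v(z)\le W(z)$. Let $Y\subset\Gamma$ be the image of the set where the Hardy--Littlewood maximal function of $\mu$ exceeds $\eta T$. Then $\nu_z(Y)\le CW(z)/(\eta T)$, and $u\le\eta T$ on $\Gamma\setminus Y$.

Let $x$ lie on the hyperbolic geodesic joining two points $\zeta_1,\zeta_2\in\Gamma\setminus Y$, with $|x-\zeta_1|\le r(\zeta_1)/2$. We claim that
\begin{equation}\label{geod}
v(x)\le C\eta T.
\end{equation}
The zeros of $\theta$ are at distance at least $r(\zeta_1)/2\ge\dist(x,\Gamma)$ from $x$. By Koebe's theorem their hyperbolic distance from $x$ is bounded below. So, with $\xi=\varphi^{-1}(x)$,
$$\log\Big|\frac{1-\bar\alpha\xi}{\xi-\alpha}\Big|\le C\frac{(1-|\alpha|)(1-|\xi|^2)}{|1-\bar\alpha\xi|^2}\le C(1-|\alpha|)\frac{1-|\xi|^2}{|\xi-\alpha/|\alpha||^2}.$$
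Thus $v(x)$ is at most $C$ times the Poisson integral of $\mu$ at $\xi$. A geodesic of $\D$ lies in the union of two Stolz angles of fixed aperture at its endpoints, and \eqref{geod} follows.

It remains to estimate the harmonic measure of $X:=\{\zeta\in\Gamma\setminus Y:W(\zeta)>T\}$.

\emph{Step 2: long curves.} Let $\zeta\in X$. By the definition of $s$, there is $x_\zeta\in K$ with $|x_\zeta-\zeta|<r(\zeta)/T$ and $1+v(x_\zeta)>T/2$. Hence $v(x_\zeta)>T/3$. On $\Gamma\cap B(\zeta,r(\zeta)/2)$ we have $v=u\le\eta T+3<T/3$, and $v$ is harmonic in $\Omega\cap B(\zeta,r(\zeta))$. So $x_\zeta\in\Omega$, and by the maximum principle its component in $\Omega\cap\{v>T/3\}$ is not contained in $B(\zeta,r(\zeta)/4)$. We obtain a curve $\gamma_\zeta\subset\Omega\cap\{v>T/3\}$ from $x_\zeta$ to a point $y_\zeta$ with $|y_\zeta-\zeta|=r(\zeta)/4$.

\emph{Step 3: their ends are separated.} For points $\zeta_j\in X$ write $r_j=r(\zeta_j)$, and similarly $x_j,y_j,\gamma_j$. We prove that
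\begin{equation}\label{sep}
r_2\le3r_1,\quad|\zeta_1-\zeta_2|\ge2Lr_1/T\quad\Longrightarrow\quad|y_1-y_2|\ge r_1/(8\kappa).
\end{equation}
Suppose not. By \eqref{lc}, $y_1$ and $y_2$ are joined in $\Omega$ by a curve $S_0$ of diameter less than $r_1/8$. Then $\dist(\zeta_1,S_0)\ge r_1/8$. Applying \eqref{lc} along a sequence converging geometrically to $\zeta_j$, we also join $x_j$ to $\zeta_j$ by a curve
$$S_j\subset(\Omega\cup\{\zeta_j\})\cap B(\zeta_j,9\kappa r_1/T)\qquad(j=1,2).$$
The union $\Pi$ of $S_1,\gamma_1,S_0,\gamma_2,S_2$ contains a crosscut from $\zeta_1$ to $\zeta_2$.

Choose $x$ on the geodesic from $\zeta_1$ to $\zeta_2$ with $|x-\zeta_1|=Lr_1/T$. Then $|x-\zeta_2|\ge Lr_1/T$. Both arcs of $\Gamma\setminus\{\zeta_1,\zeta_2\}$ have harmonic measure $1/2$ at $x$, and the crosscut either contains $x$ or separates it from one of them. Hence $p_\Omega(x,\Pi)\ge1/2$.

On the other hand, $v$ is nonnegative and superharmonic, so \eqref{geod} gives
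$$p_\Omega(x,\gamma_1\cup\gamma_2)\le3v(x)/T\le C\eta.$$
By \eqref{B2} and \eqref{B1},
$$p_\Omega(x,S_1\cup S_2)\le CL^{-1/2},\qquad p_\Omega(x,S_0)\le C(L/T)^{1/2}.$$
We choose $\eta$, $L$ and $T_0$ so that the sum of these three bounds is less than $1/2$. This contradiction proves \eqref{sep}.

\emph{Step 4: covering.} By Vitali's lemma there are points $\zeta_j\in X$ such that the disks $B(\zeta_j,2Lr_j/T)$ are disjoint and the disks $B_j':=B(\zeta_j,10Lr_j/T)$ cover $X$. Put $B_j:=B(\zeta_j,r_j/2)$.

If $w\in B_j$, then $2r(w)/3\le r_j\le2r(w)$ and $|y_j-w|\le2r(w)$. By \eqref{sep}, the points $y_j$ with $w\in B_j$ are $r(w)/(12\kappa)$-separated. So no point belongs to more than $C$ of the disks $B_j$. By \eqref{B3},
$$\sum_{j:\,z\notin B_j}\nu_z(B'_j)\le CT^{-1/2}\sum_j\nu_z(B_j)\le CT^{-1/2}.$$
There remain at most $C$ indices, those with $z\in B_j$. For them $r_j\le2r(z)$ and $s(\zeta_j)<2r(z)/T\le s(z)/2$, whence $|z-\zeta_j|\ge s(z)/2$. By \eqref{B2}, $\nu_z(B_j')\le C(W(z)/T)^{1/2}$. The lemma follows.
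\end{proof}

\begin{lem}\label{larger}
Let $\sigma\ge0$ be Lipschitz on $\C$ with constant at most $1/(200\kappa)$, and positive off $\Omega$. There is a Jordan domain $D$ containing $\Omega$ and all the disks $B(\zeta,\sigma(\zeta))$, $\zeta\in\Gamma$, such that every $x\in\overline D\setminus\Omega$ is within $C\sigma(x)$ of both $\partial D$ and $\Gamma$.
\end{lem}

\begin{proof}
Cover $\Gamma$ by finitely many disks $B(\zeta_j,\sigma(\zeta_j))$ with $\zeta_j\in\Gamma$. Enlarge each radius by a factor between $3$ and $4$, so that no two circles are tangent and no three have a common point. The union of $\Omega$ and the enlarged disks is a domain bounded by finitely many disjoint Jordan curves, and it contains every $B(\zeta,\sigma(\zeta))$. Let $D$ be the interior of the outer curve. Then $\dist(y,\Omega)<5\sigma(y)$ for $y\in\partial D$.

Suppose that $x\in D\setminus\Omega$ and $\dist(x,\partial D)>200\kappa\sigma(x)$. Then
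$$\dist(y,\Omega)<|y-x|/(20\kappa)\qquad(y\in\partial D).$$
Divide $\partial D$ by points $y_i$ into arcs $y_iy_{i+1}$ of diameter at most $t_i/(20\kappa)$, where $t_i=|y_i-x|$. Choose $z_i\in\Omega$ with $|z_i-y_i|<t_i/(20\kappa)$. By \eqref{lc}, $z_i$ and $z_{i+1}$ are joined by a curve in $\Omega\cap B(y_i,t_i/2)$. These curves form a loop in $\Omega$ which is homotopic to $\partial D$ in $\C\setminus\{x\}$. This is impossible, because $\Omega$ is simply connected and $x\notin\Omega$.

Hence every $x\in\overline D\setminus\Omega$ is within $200\kappa\sigma(x)$ of some $y\in\partial D$. Finally, $\dist(y,\Gamma)<5\sigma(y)\le10\sigma(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Both Theorem \ref{exist} and Theorem \ref{unit} rest on the following construction.

\begin{prop}\label{mult}
Let $\lambda$ be a majorant, and let $0\le r\le d$ be $1$-Lipschitz functions on $\C$ with $\log\lambda(r)\in L^1(\nu)$. Let $\theta$ be an inner function with $\spec\theta\subset Z:=\{r=0\}$. Put
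$$u:=2\log\frac{\lambda(d)}{\lambda(r)},\qquad v:=Pu-\log|\theta|,$$
so that $v$ is continuous on $K\setminus Z$, and define $v^*$ as above. There is $m\in H^\infty$ with inner factor $\theta$ and with the following properties.
\begin{itemize}
\item[1.] $|m|\le e^{-u}\le1$ almost everywhere on $\Gamma$.
\item[2.] $|m(z)|\ge\exp\{-C(1+v^*(z))\}$ for $z\in\Omega\setminus Z$.
\item[3.] If $\lambda'$ is a majorant, $g\in L_{\lambda'}$, $[g]_{\lambda'}\le1$ and $|g|e^{-u}\le\lambda'(r)$ on $\Gamma\setminus Z$, then $gm\in L_{\lambda'}$ and $[gm]_{\lambda'}\le C$.
\end{itemize}
\end{prop}

\begin{proof}
The set $\Gamma\setminus Z$ has full measure. We shall arrange that on this set the boundary values of $m$ satisfy $|m|\le e^{-u}$ and
\begin{equation}\label{lip}
|m(\zeta)-m(\xi)|\le Ce^{-u(\zeta)}\frac{|\zeta-\xi|}{r(\zeta)}\qquad\text{if }|\zeta-\xi|\le r(\zeta)/2.
\end{equation}
This implies assertion 3. Indeed, let $t=|\zeta-\xi|$. If $t\le r(\zeta)/2$, then
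$$|gm(\zeta)-gm(\xi)|\le\lambda'(t)+C\lambda'(r(\zeta))\,t/r(\zeta)\le C\lambda'(t).$$
Otherwise $r\le3t$ at both points, so $|gm|\le3\lambda'(t)$ at both points. Now apply (F2).

\smallskip
\emph{Case 1: $Z$ is a finite subset of $\Omega$.} Then $(r,\theta,u)$ are finite data. Let $s$ and $W$ be as in Section 3.1, and put
$$\sigma:=\varepsilon s^3/r^2=\varepsilon s/W^2,\qquad\psi:=u+3\log W,$$
with $\sigma=0$ on $Z$. The small constant $\varepsilon=\varepsilon(\kappa)$ is fixed below. Since $s\le r$, the function $\sigma$ is $5\varepsilon$-Lipschitz, so Lemma \ref{larger} provides a domain $D$.

Let $h\ge0$ be the solution of the Dirichlet problem in $D$ with boundary values $\psi$, plus the sum of the Green functions of $D$ with poles at the zeros of $\theta$, counted with multiplicity. We show that
$$Q:=\max_{\overline D\setminus\Omega}|h-\psi|$$
is bounded by a constant. In $\Omega\setminus Z$, Lemma \ref{maximal} and \eqref{Wv} give
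\begin{equation}\label{inside}
h=Ph-\log|\theta|\le v+3P[\log W]+Q\le CW+Q.
\end{equation}

Fix $x\in\overline D\setminus\Omega$ and let $B:=\overline B(x,s(x)/2)$. On $B$ the function $W$ is within a factor $3$ of $W(x)$, and $|\psi-\psi(x)|\le C$ on $B\setminus\Omega$. For small $\varepsilon$ the disk $B$ meets $\Gamma$, where $u\le W$, so $\psi(x)\le CW(x)$. Together with \eqref{inside} this yields
$$|h-\psi(x)|\le C\ \text{ on }B\cap\partial D,\qquad|h-\psi(x)|\le Q+CW(x)\ \text{ on }B\cap\overline D.$$
Moreover $h$ has no pole in $B$. Let $y\in D$ and $|y-x|\le\sigma(x)$. By Lemma \ref{larger} and \eqref{B1},
$$p_D(y,\partial B)\le C\big(\sigma(x)/s(x)\big)^{1/2}=\frac{C\varepsilon^{1/2}}{W(x)}\le\frac1{2W(x)},$$
where the last inequality fixes $\varepsilon$. Therefore
\begin{equation}\label{collar}
|h(y)-\psi(x)|\le C+Q/2.
\end{equation}
Taking $y=x$, and recalling that $h=\psi$ on $\partial D$, we get $Q\le C$.

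As $D$ is simply connected, there is an analytic function $m$ on $D$ with $|m|=e^{-h-Q}$. Then $|m|\le e^{-u}$ on $\Gamma$. The quotient $m/\theta$ is continuous and zero-free on $K$, hence outer. By \eqref{collar},
$$|m|\le Ce^{-\psi(\zeta)}\le Ce^{-u(\zeta)}\frac{\sigma(\zeta)}{r(\zeta)}\qquad\text{on }B(\zeta,\sigma(\zeta)),\quad\zeta\in\Gamma.$$
If $|\zeta-\xi|\le\sigma(\zeta)/2$, then \eqref{lip} follows from Cauchy's estimate. Otherwise $\sigma\le3|\zeta-\xi|$ at both points, and \eqref{lip} follows by bounding $|m(\zeta)|$ and $|m(\xi)|$ separately.

Finally, $|u+\log|m||\le3\log W+C$ on $\Gamma$. By Lemma \ref{maximal} and \eqref{Wv},
\begin{equation}\label{L2}
\int_\Gamma(u+\log|m|)^2\,d\nu_z\le C(1+v^*(z))\qquad(z\in\Omega\setminus Z).
\end{equation}
Since $\log|m|=-v+P[u+\log|m|]$ in $\Omega$, assertion 2 follows.

\smallskip
\emph{Case 2: the general case.} We first find finite Blaschke products $b_n$ converging to $\theta$ locally uniformly on $\Omega\cup(\Gamma\setminus Z)$, such that the functions
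$$r_n:=\min\{r+1/n,\ \dist(\cdot,b_n^{-1}(0))\}$$
satisfy
\begin{equation}\label{rn}
r_n\to r\ \text{ uniformly},\qquad\log\lambda(r_n)\to\log\lambda(r)\ \text{ in }L^1(\nu).
\end{equation}
Keep the first $n$ zeros of $\theta$, and approximate its singular measure weakly by finite sums of atoms in its support. The resulting inner functions converge to $\theta$ as required, and their spectra $S_n$ are finite subsets of $Z$. The function $\min\{r+1/n,\dist(\cdot,S_n)\}$ lies between $r$ and $r+1/n$, so it satisfies \eqref{rn} by dominated convergence.

Next, working in $\D$, replace each factor $\exp\{-a(\xi+z)/(\xi-z)\}$ by the $N$th power of the Blaschke factor with zero $(1-a/N)\xi$. As $N\to\infty$ these powers converge to that factor locally uniformly on $\overline\D\setminus\{\xi\}$. By \eqref{B2}, the functions $\log|\cdot-w|$, $w\in K$, are uniformly $\nu$-integrable. Also $\lambda(t)\ge\lambda(1)t$ for $t\le1$. So a sufficiently large $N=N(n)$ gives \eqref{rn}.

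Apply Case 1 to $r_n$, $d+1/n$ and $b_n$, obtaining $u_n$, $v_n$ and $m_n$. We have $u_n\to u$ in $L^1(\nu)$ and locally uniformly on $\Gamma\setminus Z$. Hence $v_n\to v$ locally uniformly on $K\setminus Z$, and $\limsup v_n^*\le v^*$ on $\Omega\setminus Z$. By \eqref{lip}, a subsequence of $(m_n)$ converges boundedly at every point of $\Gamma\setminus Z$, and therefore in $\Omega$. Its limit $m$ satisfies assertions 1 and 2 and \eqref{lip}.

By \eqref{L2} we may also assume that $u_n+\log|m_n|$ converges weakly in $L^2(\nu)$. Then $\log|m/\theta|=\lim P[\log|m_n|]$ is the Poisson integral of an integrable function. So $m/\theta$ is outer.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exist}.}
Apply Proposition \ref{mult} with $\lambda=\omega$ and $d\equiv1$, so that $e^{-u}=\omega(r)^2/\omega(1)^2$. By (F1) there is a majorant $\lambda'=o(\omega)$ with $\lambda'\ge\omega^2/\omega(1)^2$ on $[0,1]$. Assertion 3 with $g=1$ gives $m\in L_{\lambda'}\subset\cL$. By assertion 1 and continuity, $\omega(1)|m|\le\omega(r)$ on $\Gamma$. If $\zeta\in\Gamma$ and $r(\zeta)>0$, then $v^*$ is bounded near $\zeta$, so $m(\zeta)\ne0$ by assertion 2. Thus $\omega(1)m$ has the required properties. \qed

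\subsection{Proof of Theorem \ref{unit}}

Put $E:=E_\cJ$. If $E=\emptyset$, then $1\in\cJ$ by (F4), so assume $E\ne\emptyset$. By Appendix B there is a nonzero $f\in\cJ$ without singular inner factor. Choose a majorant $\lambda=o(\omega)$ with $f,g_1,\dots,g_n\in L_\lambda$, and scale $f$ so that $\|f\|_\lambda\le1/2$. Let $L_\lambda(E)$ consist of the functions in $L_\lambda$ that vanish on $E$.

\emph{Step 1: the multipliers.} For $\delta>0$ put
$$d:=\dist(\cdot,E),\qquad F_\delta:=K\cap\{d\le\delta\},\qquad r_\delta:=r_{f,F_\delta}.$$
Then $d-\delta\le r_\delta\le d$. Let $\theta_\delta$ be the Blaschke product formed with the zeros of $f$ in $\Omega\cap F_\delta$. By \eqref{rf}, Proposition \ref{mult} applies, and gives $u_\delta$, $v_\delta$ and $m_\delta$.

If $g\in L_\lambda(E)$, then $|g|\le[g]_\lambda\lambda(d)$. Since $e^{-u_\delta}\le\lambda(r_\delta)/\lambda(d)$, assertion 3 gives
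\begin{equation}\label{unif}
[gm_\delta]_\lambda\le C[g]_\lambda\qquad(g\in L_\lambda(E)).
\end{equation}
On $\Gamma\cap F_\delta$ we have $\lambda(r_\delta)\le|f|^2\le\lambda(d)^2$, so $e^{-u_\delta}\le\lambda(r_\delta)\le|f|$ there. On the rest of $\Gamma$ we have $e^{-u_\delta}\le\lambda(r_\delta)/\lambda(\delta)$. Assertion 3 with a constant $g$, together with assertion 1, shows that
\begin{equation}\label{small}
m_\delta\in L_\lambda(E),\qquad|m_\delta|\le|f|\ \text{ on }\Gamma\cap F_\delta.
\end{equation}

\emph{Step 2: normalization.} As $\delta\to0$, $u_\delta\to0$ locally uniformly on $\Gamma\setminus E$. By \eqref{rf} and dominated convergence, $u_\delta\to0$ in $L^1(\nu)$ as well. The $\theta_\delta$ are tails of one Blaschke product, with zeros in $F_\delta$, so $|\theta_\delta|\to1$ locally uniformly on $K\setminus E$. Thus $v_\delta\to0$ locally uniformly on $K\setminus E$, and $v^*_\delta(z)\to0$ for each $z\in\Omega$.

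By assertion 2 and Montel's theorem, some sequence $m_{\delta_j}$ converges in $\Omega$ to a function $m_0$ with $c\le|m_0|\le1$. Estimate \eqref{unif} passes to $m_0$, and implies
$$|g(w)|\,|m_0(z)-m_0(w)|\le C[g]_\lambda\,\lambda(|z-w|)\qquad(z,w\in\Omega,\ g\in L_\lambda(E)).$$
The same bound then holds for $1/m_0$. So division by $m_0$ is a bounded operator on $L_\lambda(E)$.

Put $e_j:=m_{\delta_j}/m_0\in L_\lambda(E)$. Multiplication by $e_j$ is bounded on $L_\lambda(E)$ uniformly in $j$, and $e_j\to1$ in $\Omega$. By (F1), $e_j^2g_i\to g_i$ in $\cL$. It remains to prove that $e_j^2\in\cJ$.

\emph{Step 3: membership in $\cJ$.} Fix $j$ and write $\delta=\delta_j$. The zero set of $f$ in $K$ is totally disconnected, since it is discrete in $\Omega$ and contains no arc of $\Gamma$. Hence there is $\chi\in C_c^\infty(\{d<\delta\})$ which equals $1$ on $E$ and is locally constant near this zero set.

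The function $\bar\partial(\chi^2)/f$, taken to be $0$ near the zeros of $f$, is $\lambda$-Lipschitz on $K$. Extend it to a compactly supported $\lambda$-Lipschitz function on $\C$, and let $R$ be the convolution of the extension with $1/(\pi z)$. This kernel is locally integrable, so $R$ is $\lambda$-Lipschitz on $K$. Also $\bar\partial R=\bar\partial(\chi^2)/f$ in $\Omega$. Therefore
$$h:=\chi^2-fR$$
belongs to $L_\lambda$ and equals $1$ on $E$. Consider
$$\frac{he_j^2}{f}=\frac{(\chi e_j)^2}{f}-Re_j^2.$$
This function is analytic in $\Omega$, because $\theta_\delta$ divides $e_j$ and $\chi$ vanishes near the other zeros of $f$. As $f$ has no singular factor, it belongs to $N^+$. By \eqref{small}, (F3) and (F2), it belongs to $L_\lambda$. Thus $he_j^2\in\cJ$.

Finally, $\cJ$ and $h$ have no common zero in $K$. By (F4), $1=a+bh$ with $a\in\cJ$ and $b\in\cL$. Hence $e_j^2=ae_j^2+bhe_j^2\in\cJ$. \qed

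\section{\bf Proof of Theorem \ref{sharp}.}

\subsection{An inward cusp}

Here the obstruction is a bounded point derivation. For H\"older classes such derivations were characterized by Lord and O'Farrell \cite{LO}. Choose $w\in C^1[0,1]$ with $w(0)=0$, and with $0<w'(x)\le x^2$ and $\omega(w(x))\le x^2$ for $x>0$. Let
$$\Omega:=\big((-1,1)\times(-2,2)\big)\setminus\{x+iy:\ x\ge0,\ |y|\le w(x)\}.$$
Let $\Gamma_\epsilon$ be $\Gamma$ without the points $x\pm iw(x)$, $0\le x<\epsilon$, and put
$$\Phi(h):=\lim_{\epsilon\to0}\int_{\Gamma_\epsilon}\frac{h(z)}{z^2}\,dz\qquad(h\in\cL).$$
The two sides of the cusp have opposite orientations. Their combined integrand in $x$ is bounded by
$$C\|h\|_\omega\Big(\frac{\omega(w(x))}{x^2}+\frac{w(x)}{x^3}+\frac{w'(x)}{x^2}\Big)\le C\|h\|_\omega.$$
So $\Phi$ is a bounded functional. By Cauchy's theorem it vanishes on $z^2\cL$, whereas $\Phi(z)=2\pi i$. The function $z$ has a bounded argument in $\Omega$, so it is outer. Thus the closed ideal $\cI$ generated by $z^2$ has $E_\cI=\{0\}$ and $U_\cI\equiv1$, but $z\notin\cI$. This proves assertion 1.

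\subsection{An arbitrarily slow loss of linear connectivity}

We build a domain with narrow exterior gaps, across which the smallness of a Lipschitz function passes from each generation to the preceding one.

\emph{The domain.} The only \emph{cell} of generation $0$ is the closed unit square $K_0$. The top side of a cell is its \emph{roof}. We use parameters
$$a_1=\tfrac1{20},\quad0<a_{n+1}\le a_n/2,\quad\beta_n:=2^{-n}a_n,\quad\tau_n:=\beta_n\ell_n/3,\quad0<\rho_n<\tau_n/2,$$
where $\ell_n>0$ is much smaller than the roofs of generation $n-1$.

At height $\tau_n$ above the middle third of each such roof, place a maximal row of horizontal segments of length $\ell_n$, separated by gaps of length $\ell_n$. These are the \emph{bars} of generation $n$. From the midpoint of each bar draw a vertical \emph{mast} of length $\ell_n$ upwards, and a vertical \emph{axis} down to the roof. A cell of generation $n$ is the closed $\rho_n$-neighborhood, in the maximum norm, of the union of a bar and its mast. Join it to the roof below by a thin rectangle around the axis, called its \emph{bridge}. Adding these cells and bridges to $K_{n-1}$ gives a closed Jordan polygon $K_n$.

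The modifications take place on nested families of disjoint arcs whose diameters tend to zero. So $K:=\overline{\bigcup K_n}$ is the closure of a Jordan domain $\Omega$, and $E:=K\setminus\bigcup K_n$ is a Cantor subset of $\Gamma$.

A cell together with its bridge is linearly connected, with an absolute constant. A \emph{branch} of generation $n$ consists of a cell of that generation, its bridge and all their descendants. It has diameter at most $3\ell_n$, and different branches of generation $n$ are at least $\ell_n/2$ apart.

Let $z,w\in\Omega$ and $t=|z-w|$. Regard each bridge as part of its cell, and let $n-1$ be the generation of the last common ancestor of the cells containing $z$ and $w$. The two points are joined in $\Omega$ by a curve of diameter at most $C(t+\ell_n)$. If $t<\tau_n/2$, they both lie in the union of that ancestor and one bridge on its roof, and diameter $Ct$ suffices. So the diameter can always be taken to be at most $Ct$, except when $\tau_n/2\le t\le\ell_n$, where it is at most $C_1t/\beta_n$ with $C_1$ absolute. We require $k(t)\ge C_1/\beta_n$ for $t\le\ell_n$. This gives the geometric assertion.

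\smallskip
\emph{Choice of the parameters.} We also construct polynomials $f_n$ and $g_n$, starting from $f_0=\beta_1/9$ and $g_0=1$, such that
\begin{equation}\label{ind}
\operatorname{Re}f_n>0\text{ on }K_n,\qquad|f_n|<\beta_{n+1}/8\text{ on the cells of generation }n.
\end{equation}
Whenever a strict inequality is obtained on a compact piece, all later parameters are taken so small that it persists on the thickening of that piece and on everything attached to it afterwards. Given $a_n$, step $n$ proceeds in the following order.

\begin{itemize}
\item[1.] Take $\ell_n$ so small that, in addition, $f_{n-1}$ and $g_{n-1}$ are $(1/\ell_n)$-Lipschitz on a fixed large disk.
\item[2.] Let $\chi_n:=\min\{1,\dist(\cdot,T_n)/\ell_n\}$, where $T_n$ is the set of tops of the new masts, and put $G_n:=\chi_ng_{n-1}$. Note that $\chi_n=1$ on $K_{n-1}$ and on the new bars. By Mergelyan's theorem there is a polynomial $g_n$ with $|g_n-G_n|<\beta_n/8$ on $K_{n-1}$ and on the new bars, masts and axes. Choose $\rho_n$ so small that also $|G_n|<\beta_n/8$ on the new roofs.
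\item[3.] There is $q_n>0$ with the following property. In a new cell, every subset of the middle third of the roof that occupies at least a tenth of the roof has harmonic measure at least $q_n$ at each point of the bar. Choose $a_{n+1}$ with $(4a_{n+1})^{q_n}\le a_n$.
\item[4.] Consider the continuous function equal to $f_{n-1}$ on $K_{n-1}$, equal to $\beta_{n+1}/9$ on the new cells, and affine on the rest of the axes. Approximate it by a polynomial $f_n$, and then choose thin bridges, so that \eqref{ind} holds, $|f_n|<\beta_n/8$ on the new bridges, and
$$|f_n-f_{n-1}|<\min\{\beta_n/4,\ 2^{-n}\operatorname{Re}f_{n-1}\}\quad\text{on }K_{n-1}.$$
\end{itemize}

On $K$ we obtain $|f_n-f_{n-1}|\le\beta_n/4$ and
$$|G_{n+1}-G_n|\le|g_n-G_n|+(1-\chi_{n+1})|G_n|\le\beta_n/4.$$
So $f_n$ and $g_n$ converge uniformly to functions $f,g\in\cA(\Omega)$, with $|f-f_{n-1}|\le\beta_n/2$ and $|g-G_n|\le\beta_n/2$. Both $f$ and $g$ vanish on $E$. We have $|f|\le\beta_n$ off $K_{n-1}$, and $\operatorname{Re}f>0$ on $K\setminus E$, so $f$ is outer. Also $|g_n|\le2$ and $|g|\le2$ on $K$, and $|g|\ge1/2$ on the bars of generation $1$.

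Both $f_{n-1}$ and $G_n$ have Lipschitz constant at most $3/\ell_n=\beta_n/\tau_n$ on $K$. Hence
\begin{equation}\label{mod}
|F(z)-F(w)|\le2^{-n}a_n\big(1+|z-w|/\tau_n\big)\qquad(F\in\{f,g\},\ n\ge1).
\end{equation}
Define
$$\omega(t):=\inf_{n\ge1}a_n(1+t/\tau_n).$$
Since $a_n\to0$ and $a_n/\tau_n\to\infty$, this is a modulus of continuity. For $t>0$ the infimum is attained, at an index that tends to infinity as $t\to0$. So \eqref{mod} gives $f,g\in\cL$ and $\|g\|_\omega\le3$.

\smallskip
\emph{The ideal.} Let $\cI$ be the closure of $f\cL$. Then $E_\cI=E$ and $U_\cI\equiv1$, so it suffices to show that $g\notin\cI$.

Let $h\in f\cL$ with $\|h\|_\omega\le1$. Since $\beta_n=o(a_n)$, we have $|h|\le2a_n$ on the bars of generation $n$ for all large $n$. Suppose that this holds for $n+1$. As $\omega(\tau_{n+1})\le2a_{n+1}$, we get $|h|\le4a_{n+1}$ on the vertical projections of these bars onto the roofs below. The projections cover at least a tenth of each roof. By the two-constants theorem,
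$$|h|\le(4a_{n+1})^{q_n}\le a_n$$
on the bars of generation $n$. By descending induction, $|h|\le2a_1$ on the bars of generation $1$.

Consequently $|h|\le\|h\|_\omega/10$ on these bars for every $h\in\cI$. The function $g$ violates this inequality, and assertion 2 is proved. \qed

\section{\bf Appendix A. From the boundary to the domain.}

We include a short proof of (F2), which is due to Tamrazov \cite{Tam}. The boundary values of $F$ agree almost everywhere with a continuous function, so $F\in\cA(\Omega)$. Let $z\in\Omega$, $\zeta\in\Gamma$ and $t=|z-\zeta|$. Since $\lambda(x)\le\lambda(t)\max\{1,x/t\}$, subharmonicity and \eqref{B1} give
$$\log|F(z)-F(\zeta)|\le\log\lambda(t)+\int_\Gamma\log^+\frac{|\xi-\zeta|}{t}\,d\nu_z(\xi)\le\log\lambda(t)+C.$$
Now fix $a\in\C$. At each boundary point $x$ of $\Omega\cap(\Omega-a)$, one of $x$ and $x+a$ lies on $\Gamma$. By the maximum principle, $|F(x+a)-F(x)|\le C\lambda(|a|)$ throughout $\Omega\cap(\Omega-a)$. \qed

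\section{\bf Appendix B. Removing the singular factor.}

The following lemma is proved by the averaging argument of Frostman and Rudin \cite{Ru2}.

\begin{lem}
A nonzero closed ideal $\cJ$ of $\cL$ with $U_\cJ\equiv1$ contains a nonzero function without singular inner factor.
\end{lem}

\begin{proof}
We transfer the functions to $\D$. Write $\mu_f$ for the singular measure of $f$, and $dm$ for normalized length on $\T$. The infimum of a family of finite positive measures equals the infimum of some countable subfamily. So there are nonzero $f_k\in\cJ$ with $\inf_k\mu_{f_k}=0$, and we may assume $\sum\|f_k\|_\omega<\infty$.

Put $\Phi:=(\sum|f_k|^2)^{1/2}$. The function $\log\Phi$ is subharmonic and bounded above, so its least harmonic majorant is the Poisson integral of a real measure $\mu$. For every $k$ we have $\mu\ge\log|f_k|\,dm-\mu_{f_k}$. Hence the singular part of $\mu$ is nonnegative. By Fatou's theorem the density of $\mu$ is at least $\log\Phi$. Therefore
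\begin{equation}\label{mean}
\lim_{\rho\to1}\int_\T\log\Phi(\rho\xi)\,dm(\xi)=\mu(\T)\ge\int_\T\log\Phi\,dm.
\end{equation}

Let $f:=\sum X_kf_k$, where the $X_k$ are independent standard complex Gaussian variables. Almost surely $f\in\cJ\setminus\{0\}$, and
$$\mu_f(\T)=\int_\T\log|f|\,dm-\lim_{\rho\to1}\int_\T\log|f(\rho\xi)|\,dm(\xi),$$
the limit being monotone. We have $\mathbb E\log|f(z)|=\log\Phi(z)+\mathbb E\log|X_1|$ on $\overline\D$. So \eqref{mean} gives $\mathbb E\,\mu_f(\T)\le0$, and $\mu_f=0$ almost surely.
\end{proof}

\end{document}
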